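\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfx}{\mathsf{x}}
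\newcommand{\sfy}{\mathsf{y}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Step}[1]{\smallskip\noindent\underline{Step #1}}

\begin{document}

\title[No causal selection of Balanced-Viscosity solutions]
{Balanced-Viscosity solutions for multi-rate systems admit no causal selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate-independent systems with a nonconvex energy are commonly solved by adding small viscosities and extracting a convergent subsequence. We ask whether this method, or any other, can single out one Balanced Viscosity solution for each load in such a way that the present state depends only on the past load.

The answer is negative, already for a polynomial energy that is uniformly convex in a scalar elastic variable, with isotropic friction in a planar internal variable. There is no Borel causal solution operator on smooth loads, and there is a smooth random load without an adapted solution. Moreover, on an open set of $\rmC^2$ loads, every causal Borel solution concept with compact solution sets generically retains continuum many solutions with infinitely many jumps. Hence every causal approximation scheme diverges for generic loads in this set. This applies to the multi-rate viscous approximation, for all relaxation rates and along every sequence of viscosities. The results persist under small perturbations of the energy and of the initial state.
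\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

Many models of friction, plasticity and damage couple an equilibrium condition for an elastic variable $u$ with a rate-independent law for an internal variable $z$:
\begin{equation}
\label{ris}
\rmD_u\calE(t,u,z)=0,\qquad \partial\calR_0(z')+\rmD_z\calE(t,u,z)\ni0 .
\end{equation}
Here $\calR_0$ is convex and positively $1$-homogeneous, and $\calE(t,q)=\calW(q)-\langle\ell(t),q\rangle$, where $q=(u,z)$, $\calW$ is the stored energy and $\ell$ is the load. If $\calW$ is smooth and uniformly convex, the Cauchy problem has a unique solution \cite{MiT04}. The map $\ell\mapsto z$ is then a \emph{hysteresis operator} \cite{Vis94,BrS96}. It commutes with changes of time, and it is \emph{causal}: loads that agree up to some time produce states that agree up to that time.

For nonconvex $\calW$ solutions jump, and \eqref{ris} must be supplemented by a selection criterion. The criterion of vanishing viscosity was developed in \cite{EfM06,MRS09,MRS12}. \textsc{Mielke, Rossi} and \textsc{Savar\'e} \cite{MRS16} extended it to the \emph{multi-rate} system
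\begin{equation}
\label{viscous}
\eps^\alpha\bbV_\sfu u'+\rmD_u\calE(t,u,z)=0,\qquad
\partial\calR_0(z')+\eps\bbV_\sfz z'+\rmD_z\calE(t,u,z)\ni0 .
\end{equation}
They proved that, as $\eps\downarrow0$, a subsequence of solutions converges to a \emph{Balanced Viscosity} solution of \eqref{ris}, whose jumps obey one of three laws according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The infinite-dimensional theory is in \cite{MiR23}. For the related problem without friction we refer to \cite{AgR17,ARS26}.

In these theorems the subsequence depends on the load, so they do not provide an operator $\ell\mapsto z$. It is known that Balanced Viscosity solutions need not be unique, and that some of them are not viscous limits, see \cite[Sec.\,7]{MRS09}. Such examples leave room for a repair. One might hope that the viscous solutions converge for generic loads, or along a well chosen sequence of viscosities, or at least that some further admissibility condition restores a causal solution operator.

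In this paper we show that there is no such repair. We take $u\in\R$, $z=(x,y)\in\R^2$, and
\begin{equation}
\label{example}
\calR_0(z')=|z'|,\qquad
\calW^\circ(u,x,y)=\tfrac12(u-x+3x^2)^2-4xy+\tfrac{11}2x^3+x^4+y^4 .
\end{equation}
For every smooth $\calW$ close to $\calW^\circ$ in $\rmC^3$, and for an open set of initial states, we prove the following.
\begin{enumerate}
\item \emph{There is no solution operator.} No Borel causal map assigns a Balanced Viscosity solution to every $\rmC^\infty$ load. There is even a random $\rmC^\infty$ load for which no solution is adapted to the load (Theorem \ref{th:smooth}).
\item \emph{Causal criteria cannot remove the nonuniqueness.} There is an open ball $\scrL$ of $\rmC^2$ loads with the following property. Any Borel causal rule that assigns a nonempty compact set of solutions to each load retains, for generic $\ell\in\scrL$, continuum many solutions with infinitely many jumps (Theorem \ref{th:generic}).
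\item \emph{All causal approximation schemes diverge.} In particular, for every $\alpha>0$ and every sequence $\eps_k\downarrow0$, the solutions of \eqref{viscous} have continuum many limit points for generic $\ell\in\scrL$. For the random load they diverge almost surely (Corollary \ref{cor:schemes}).
\end{enumerate}
We work in a class of evolutions that contains the Balanced Viscosity solutions for all $\alpha$ at once. The proofs concern only the limit problem, which is why they apply to arbitrary schemes.

Let us describe the mechanism. Since the elastic domain is curved, sliding drives every solution to a point where the stiffness in the slip direction and the rate of loading vanish together. A solution leaves this point either along an unstable sliding branch, or through a geometric cascade of sticking intervals and jumps. The cascades are distinguished by a phase. An arbitrarily small change of the load, made \emph{after} the singular time, throws the solution off the sliding branch or shifts the phase by any prescribed amount. A causal rule must commit itself before it sees this change.

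Two ingredients come from other fields. The singular point is an instance of the two-fold singularity of discontinuous vector fields studied by \textsc{Teixeira} \cite{Tei90}. Its return map, a product of two involutions, and its lack of forward uniqueness are well known, see \cite{JeC09,CoJ11}. Its regularization is studied in \cite{KrH15}, and the randomization of the outgoing phase by noise in \cite{SiJ16}. Limits that depend on the subsequence through a phase also occur for non-Lipschitz differential equations \cite{DrM21}. The idea that a phase accumulated over infinitely many scales obstructs causality is due to \textsc{Tsirelson} \cite{Tsi75}, see also \cite{Yor92}. Our contribution is to show that the singularity occurs robustly in the gradient system \eqref{ris}, and that \emph{every} solution through it is subject to such an obstruction.

\paragraph{\bf Plan of the paper}
Section \ref{s:setup} fixes the notions of solution and of causality. In Section \ref{s:reduction} we reduce the evolution to a planar switching system, whose solutions are classified in Section \ref{s:cascade}. Section \ref{s:sensitivity} studies changes of the load. The main results are proved in Section \ref{s:main} and discussed in Section \ref{s:phys}.

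\paragraph{\bf Notation}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, $e_1,e_2$ for the standard basis of $\R^2$, and $\|v\|:=\max\{|t|,|x|\}$ for $v=(t,x)$. The time interval is $[-T,T]$. We abbreviate $L^1:=L^1(-T,T;\R^2)$ and, for loads, $\rmC^k:=\rmC^k([-T,T];\R^3)$. A property is \emph{generic} if it holds outside a meager set. The constant $C$ may change from one occurrence to the next.

\section{Setup}
\label{s:setup}

Let $\calR_0$ be as in \eqref{example}, let $\ell\in\rmC^2$, and assume that
\begin{equation}
\label{W}\tag{W}
\calW\in\rmC^\infty(\R^3),\qquad \|\calW-\calW^\circ\|_{\rmC^3(\R^3)}\le\tfrac12 .
\end{equation}
Then $\calW$ is uniformly convex in $u$, and $\calW(q)\ge c|q|^2-C$ with $c>0$. We denote by $M(t,z)$ the minimizer of $\calE(t,\cdot,z)$, and we introduce the force and the reduced force
\[
F(t,u,z):=-\rmD_z\calE(t,u,z),\qquad f(t,z):=F(t,M(t,z),z).
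\]
The initial state is always $(M(-T,z_0),z_0)$, with $z_0\in\R^2$ given. The viscosity $\bbV_\sfu$ is a positive number and $\bbV_\sfz$ is a symmetric positive definite matrix.

\paragraph{\bf Admissible evolutions.}
By \cite[Rmk.\,4.7, Thm.\,5.3]{MRS16}, a parameterized Balanced Viscosity solution is, up to reparameterization, an absolutely continuous curve $(\sft,\sfu,\sfz)$ with $\sft'\ge0$ which satisfies almost everywhere
\begin{equation}
\label{pbv}
\begin{gathered}
\theta_\sfu\bbV_\sfu\sfu'+(1{-}\theta_\sfu)\rmD_u\calE=0,\qquad
(1{-}\theta_\sfz)\big(\partial\calR_0(\sfz')+\rmD_z\calE\big)+\theta_\sfz\bbV_\sfz\sfz'\ni0,\\
\sft'\theta_\sfu=\sft'\theta_\sfz=0 .
\end{gathered}
\end{equation}
The functions $\theta_\sfu,\theta_\sfz$ take values in $[0,1]$ and obey one more relation, which depends on $\alpha$. We shall not use that relation, and we retain only the following consequences of \eqref{pbv}.

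\begin{definition}
\label{def:adm}
Fix $\kappa\ge1$. Let $(\sft,\sfu,\sfz):[0,S]\to[-T,T]\times\R^3$ be an absolutely continuous curve starting at the initial state, with $\sft$ nondecreasing and surjective. We call it \emph{admissible} if almost everywhere
\begin{align}
&\sft'>0\ \Longrightarrow\ \rmD_u\calE=0\text{ and }|F|\le1,\label{A1}\tag{A$_1$}\\
&\sfu'\,\rmD_u\calE\le0,\label{A2}\tag{A$_2$}\\
&\sfz'\ne0\ \Longrightarrow\ |F-\nu|\le\kappa\big(\langle F,\nu\rangle-1\big),\quad\text{where }\nu:=\sfz'/|\sfz'|.\label{A3}\tag{A$_3$}
\end{align}
Its \emph{trace} is the function $z=(x,y)\in L^1$ defined by $z(\sft(s))=\sfz(s)$ outside a countable set of times. We write $\Sol(\ell)$ for the set of all traces.
\end{definition}

Solutions of \eqref{pbv} are admissible as soon as $\kappa$ is at least the condition number of $\bbV_\sfz$. Indeed, \eqref{A1} and \eqref{A2} are immediate. Where $\sfz'\ne0$ we have $\theta_\sfz<1$ and $F=\nu+b\bbV_\sfz\nu$ with $b\ge0$, which gives \eqref{A3}. The same argument covers the state-dependent viscosities of \cite{MRS16}.

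\paragraph{\bf Causality.}
Let $\mathcal K$ be the Polish space of nonempty compact subsets of $L^1$, with the Hausdorff distance.

\begin{definition}
\label{def:causal}
A \emph{causal solution concept} on a set of loads is a Borel map $\calS$ into $\mathcal K$ such that $\calS(\ell)\subset\Sol(\ell)$ and the following holds: if $\ell=\tilde\ell$ on $[-T,\tau]$ and $z\in\calS(\ell)$, then some $\tilde z\in\calS(\tilde\ell)$ equals $z$ on $(-T,\tau)$. If every $\calS(\ell)$ is a singleton, we speak of a \emph{causal selection}.

A \emph{causal scheme} is a sequence of Borel maps $S_k:\rmC^2\to L^1$ such that
\begin{enumerate}
\item for every $\ell$, the sequence $(S_k\ell)_k$ is relatively compact and its limit points belong to $\Sol(\ell)$;
\item if $\ell=\tilde\ell$ on $[-T,\tau]$, then $\|S_k\ell-S_k\tilde\ell\|_{L^1(-T,\tau)}\to0$.
\end{enumerate}
\end{definition}

Condition (2) allows a scheme to look ahead by a vanishing time step.

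\begin{lemma}
\label{l:scheme}
The limit points of a causal scheme form a causal solution concept. For every $\alpha>0$ and every sequence $\eps_k\downarrow0$, the $z$-components of the solutions of \eqref{viscous} form a causal scheme, with $\kappa$ the condition number of $\bbV_\sfz$.
\end{lemma}
\begin{proof}
The set of limit points equals $\lim_{j}\lim_{k}\{S_j\ell,\dots,S_k\ell\}$ in $\mathcal K$, so it is a Borel function of $\ell$. Suppose that $\ell=\tilde\ell$ on $[-T,\tau]$ and that $S_k\ell\to z$ along a subsequence. Along a further subsequence $S_k\tilde\ell$ converges, and by (2) its limit equals $z$ on $(-T,\tau)$.

System \eqref{viscous} is equivalent to an ordinary differential equation with locally Lipschitz right-hand side. Its solution therefore depends causally and continuously on $\ell$. The energy is coercive, satisfies the power control after adding a constant, and is uniformly convex in $u$, and $\rmD_u\calE$ vanishes initially. Under these conditions the solutions have uniformly bounded length \cite[Lemma 3.1, Prop.\,3.2]{MRS16}. By \cite[Thm.\,4.5]{MRS16}, every sequence of their arclength parameterizations with $\eps\to0$ has a subsequence converging uniformly to a parameterized Balanced Viscosity solution. The traces then converge boundedly outside a countable set, hence in $L^1$.
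\end{proof}

\section{Reduction to a planar switching system}
\label{s:reduction}

We work near the affine load $\ell^\circ(t):=(t,1-t,t)$, in the box $\calB:=[-T,T]\times[-2T,2T]^2$ of the variables $(t,x,y)$. There the yield surface $\{|f|=1\}$ will be a graph $y=\zeta(t,x)$. We define
\begin{equation}
\label{def:Xi}
p:=4\big(y-\zeta(t,x)\big),\qquad
\xi:=4\Big(\partial_x\zeta-\frac{f_2}{f_1}(t,x,\zeta)\Big),\qquad
\eta:=-4\partial_t\zeta ,
\end{equation}
and we regard $\Xi:=(\xi,\eta)$ as a vector field in the plane of $v=(t,x)$.

\begin{lemma}
\label{l:data}
For every $\delta>0$ there are $T>0$, a $\rmC^3$-neighborhood $\mathscr W$ of $\calW^\circ$ in the class \eqref{W}, a nonempty open set $\mathscr Z\subset(-2T,2T)^2$, and an open ball $\scrL\subset\rmC^2$ centered at $\ell^\circ$, such that the following holds for all $(\calW,z_0,\ell)\in\mathscr W\times\mathscr Z\times\scrL$.
\begin{enumerate}
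\item[(a)] If $(t,z)\in\calB$ and $|u-M(t,z)|\le\sqrt T$, then
\[
|F-e_1|<\delta,\quad |\rmD_zM-e_1|<\delta,\quad \partial_u|F|>\tfrac12,\quad \partial_y|f|>3,\quad 2(|f|-1)<\sqrt T .
\]
\item[(b)] In $\calB$ the yield surface is the graph of a $\rmC^2$ function $\zeta$ on $[-T,T]\times[-2T,2T]$. The field $\Xi$ has a zero $v_*=(t_*,x_*)$ with $\|v_*\|<T/2$, and the entries of $\rmD\Xi$ differ by less than $\delta$ from those of
\[
D^\circ:=\begin{pmatrix}-2&1\\1&-2\end{pmatrix}.
\]
\item[(c)] The function $t\mapsto p(t,z_0)$ is negative at $-T$ and has a first zero, at which $\xi>0$ and $\eta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(\calW^\circ,\ell^\circ)$ we have $M=x-3x^2+t$, $\partial_uF=(1-6x,0)$, and
\[
f_1=1-6tx+4y-\tfrac{33}2x^2-4x^3,\qquad f_2=t+4x-4y^3 .
\]
Solving $|f|=1$ near the origin gives $4\zeta=-\frac12t^2+2tx+\frac{17}2x^2+O(\|v\|^3)$. Hence
\[
\xi=x-2t+O(\|v\|^2),\qquad \eta=t-2x+O(\|v\|^2),
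\]
and (a), (b) hold for small $T$. Choose $z_0=(-T,y_0)$ with $p(-T,z_0)=-T^2/10$. Since $\partial_tp=\eta\ge T-O(T^2)$ along $x=-T$, the first zero occurs before $t=-7T/8$, and there $\xi,\eta>0$.

By the implicit function theorem, $\Xi\in\rmC^1$ depends continuously on $(\calW,\ell)\in\rmC^3\times\rmC^2$. All inequalities are strict, and the zeros in (b) and (c) are nondegenerate. Thus the three properties persist for nearby data.
\end{proof}

We fix $\delta$ as a sufficiently small absolute constant, so that $T$, $\mathscr W$, $\mathscr Z$ and $\scrL$ do not depend on $\kappa$. From now on $\calW\in\mathscr W$, $z_0\in\mathscr Z$ and $\kappa\ge1$ are fixed. By (b) the zero $v_*$ is unique, and by (a) the functions $p$ and $|f|-1$ have the same sign and comparable size. The constants in this section and the next are uniform in $\ell\in\scrL$.

For an admissible curve we write $\sfz=(\sfx,\sfy)$, $\sfv=(\sft,\sfx)$ and $\sfp=p(\sft,\sfz)$. All statements refer to the part of the curve before it first leaves $\calB$.

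\begin{lemma}
\label{l:reduction}
Every admissible curve satisfies almost everywhere
\begin{equation}
\label{R}
\sft'\ge0,\quad \sfx'\ge0,\qquad \sfp\,\sft'\le0\le\sfp\,\sfx',\qquad
\big|\sfp'-\eta(\sfv)\sft'+\xi(\sfv)\sfx'\big|\le C|\sfp|\,\sfx' .
\end{equation}
\end{lemma}
\begin{proof}
Let $\sfw:=M(\sft,\sfz)-\sfu$, and consider the maximal initial interval on which $|\sfw|\le\sqrt T$. Where $\sfz'\ne0$, \eqref{A3} gives $\langle F,\nu\rangle\ge1$, hence $|F-\nu|^2\le|F|^2-1\le3\delta$. So $\nu$ is close to $e_1$, and therefore $\sfx'>0$ and $\langle\rmD_zM,\sfz'\rangle>0$ there.

Where $\sfw\ne0$, \eqref{A1} and \eqref{A2} give $\sft'=0$ and $\sfw\sfu'\ge0$, and so $\sfw'=\langle\rmD_zM,\sfz'\rangle-\sfu'$. In particular $\sfw'\ge0$ on $\{\sfw<0\}$. As $\sfw(0)=0$, we get $\sfw\ge0$. Consequently
\begin{equation}
\label{lag}
0\le|F|-1\le|f|-1-\tfrac12\sfw\qquad\text{where }\sfz'\ne0 .
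\end{equation}
Where $\sfz'=0$ and $\sfw>0$ we have $\sfw'\le0$. It follows that $\sfw\le2\max_\calB(|f|-1)<\sqrt T$, so the restriction on $\sfw$ can be dropped.

Where $\sft'>0$ we have $F=f$, and \eqref{A1} gives $\sfp\le0$. Where $\sfz'\ne0$, \eqref{lag} gives $\sfp\ge0$ and $\sfw+|F|-1\le C\sfp$. Then \eqref{A3} yields $|\nu-f(\sft,\sfx,\zeta)|\le C\sfp$, and hence
\[
\Big|\sfy'-\frac{f_2}{f_1}(\sft,\sfx,\zeta)\,\sfx'\Big|\le C|\sfp|\,\sfx' .
\]
This also holds where $\sfz'=0$. By \eqref{def:Xi} it is the last inequality in \eqref{R}.
\end{proof}

On an interval where $\sfp=0$, \eqref{R} gives $\eta\sft'=\xi\sfx'$, that is,
\begin{equation}
\label{slide}
\sfv'=\frac{\sft'+\sfx'}{\xi+\eta}\,\Xi(\sfv)\qquad\text{wherever }\xi+\eta\ne0 .
\end{equation}
Since $\Xi$ is Lipschitz, $\sfv$ then moves along an orbit of $\Xi$.

\begin{lemma}
\label{l:reach}
Every admissible curve reaches the point $\sfv=v_*$, $\sfp=0$.
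\end{lemma}
\begin{proof}
By \eqref{R} and Lemma \ref{l:data}(c), $\sfz$ is constant until $\sfp=0$, and at that moment $\xi,\eta>0$. As long as $\xi,\eta>0$, \eqref{R} gives $|\sfp|'\le C|\sfp|\sfx'$. Thus $\sfp$ remains zero, and $\sfv$ moves forward along an orbit of $\Xi$.

Along this orbit $\dot\Xi=\rmD\Xi\,\Xi$. The off-diagonal entries of $\rmD\Xi$ are positive, so $\xi$ and $\eta$ remain positive. Moreover $\Xi(v)=\bar D(v-v_*)$ with $\bar D$ close to $D^\circ$, and $-\bar D^{-1}$ has positive entries. The orbit is therefore increasing in both coordinates and bounded above by $v_*$, so it converges to the unique zero $v_*$. Since $\sft$ must reach $T>t_*$, the curve runs through the whole orbit.
\end{proof}

\section{Sliding solutions and cascades}
\label{s:cascade}

From now on we measure $t$ and $x$ from $v_*$, so that $v_*=0$. Let $s_*$ be the last parameter with $\sfv=0$. For $s>s_*$ the point $\sfv$ lies in the quadrant $Q:=\{t\ge0,\ x\ge0\}$, and Lemma \ref{l:data}(b) gives
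\begin{equation}
\label{negative}
\xi+\eta<0\qquad\text{on }Q\setminus\{0\}.
\end{equation}

\paragraph{\bf The return map.}
For $v=(t,x)$ near $0$ we define $\calT v=(t^+,x^+)$ by
\begin{equation}
\label{def:T}
\int_0^1\eta\big((1{-}\sigma)t+\sigma t^+,x\big)\dd\sigma=0,\qquad
\int_0^1\xi\big(t^+,(1{-}\sigma)x+\sigma x^+\big)\dd\sigma=0 .
\end{equation}
The derivatives of the left-hand sides differ by $O(\delta)$ from those of $\frac12(t+t^+)-2x$ and $\frac12(x+x^+)-2t^+$. Hence $\calT$ is a well-defined $\rmC^1$ map on a square around $0$ whose size does not depend on $\ell$. It depends continuously on $\Xi$, and
\[
\calT0=0,\qquad \rmD\calT=\begin{pmatrix}-1&4\\-4&15\end{pmatrix}+O(\delta).
\]
In particular $\calT$ is $20$-Lipschitz for $\|\cdot\|$. On the cone $\calC:=\{0\le t\le x\}$ we have $\|v\|=x$ and
\begin{equation}
\label{expansion}
2x\le t^+\le5x,\qquad 10x\le x^+\le16x .
\end{equation}
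Thus $\calT$ maps $\calC$ into $\calC$.

\paragraph{\bf Classification.}
A \emph{step} is a connected component of $\{s>s_*:\sfp(s)\ne0\}$. It is a \emph{stick} if $\sfp<0$ and a \emph{jump} if $\sfp>0$. A \emph{corner} is a point $v=\sfv(s)$ with $s>s_*$, $\sfp(s)=0$ and $\xi(v)>0$. Corners belong to $\calC$.

\begin{proposition}
\label{p:structure}
There is $r_0>0$ such that every admissible curve has the following properties.
\begin{enumerate}
\item[(i)] A corner $v=(t,x)$ with $\|v\|\le r_0$ is followed by a stick and then by a jump. The jump ends at a corner $v^\sharp=(t^+,x^\sharp)$ with
\[
\|v^\sharp-\calT v\|\le C\|v\|^2,
\]
and $v^\sharp$ also satisfies \eqref{expansion}. The first component of the trace equals $x$ on the time interval $(t,t^+)$.
\item[(ii)] If a step starts at $v$ with $\|v\|\le r_0$, then $v\ne0$, and this step or the next one ends at a corner of norm at most $21\|v\|$.
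\item[(iii)] Exactly one of two cases occurs. In the \emph{sliding} case, $\sfv$ initially follows an orbit of $-\Xi$ with $\sfp=0$, and for small $t>0$ the function $x(t)$ is strictly increasing with $x(t)\le3t$. In the case of a \emph{cascade}, the corners accumulate at $0$, and the trace is piecewise constant with infinitely many jumps.
\end{enumerate}
In both cases $\sfx\le5\sft$ as long as $\|\sfv\|\le r_0$. Thus this description covers the times $0<t\le r_0/5$.
\end{proposition}
\begin{proof}
\Step{1: sticks.} Let a stick start at $v=(t,x)$. By \eqref{R}, $\sfx=x$ and $\sfp=\int_t^{\sft}\eta(\cdot,x)$ along it. Since $\partial_t\eta>0$, necessarily $\eta(v)<0$. Time must advance, so the stick ends exactly at $(t^+,x)$, where $\eta>0$.

\Step{2: jumps.} Let a jump start at $v=(t,x)$. Then $\sft=t$ and $\sfp'=(-\xi+O(\sfp))\sfx'$ along it. Thus $\sfp$ equals the integral of $-\xi(t,\cdot)$ from $x$ to $\sfx$, taken with a positive weight $\exp(O(\sfx-x))$. Since $\partial_x\xi$ is close to $1$, the inequality $\sfp>0$ forces $k:=-\xi(v)>0$, and for small $r_0$ it forces $\sfx-x\le Ck$.

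The jump must end, because time must advance. Let $x^\sharp$ be its end and let $\bar x$ be the zero of $\xi(t,\cdot)$. Then $x^\sharp>\bar x$, so $(t,x^\sharp)$ is a corner, and
\[
\int_{\bar x}^{x^\sharp}\xi(t,\cdot)=\big(1+O(k)\big)\int_x^{\bar x}|\xi(t,\cdot)| .
\]
Both sides are of order $k^2$, and $\xi(t,x^\sharp)$ is of order $k$. Hence $x^\sharp$ differs by $O(k^2)$ from the solution of this equation without the term $O(k)$. That solution is the one given by the second equation in \eqref{def:T}, with $t$ in place of $t^+$. As $\xi(v)<0$ implies $x\le3t$, we also get $x^\sharp\le5t$.

\Step{3: alternation.} At a corner, $\xi>0$ and $\eta<0$ by \eqref{negative}. Near it \eqref{R} gives $\sfp'\le-c(\sft'+\sfx')$ for some $c>0$. So $\sfp$ becomes negative as soon as $\sfv$ moves, and a stick starts. In the same way, at the end of a stick we have $\eta>0>\xi$, and a jump starts. Together with Steps 1 and 2, this proves (i) and (ii).

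\Step{4: the two cases.} Suppose that $\sfp=0$ on some interval $(s_*,s_1)$. By \eqref{slide} and \eqref{negative}, $\sfv$ moves forward along an orbit of $-\Xi$. Since $\sfv$ is nondecreasing, $\xi,\eta\le0$ on this arc. At an interior zero of $\xi$, its derivative along the orbit would be $-\eta\,\partial_x\xi\ne0$, which is impossible. The same applies to $\eta$. So $\xi,\eta<0$, and this is the sliding case. If there is no such interval, then steps start arbitrarily close to $0$, and (ii) and (i) show that the solution is a cascade. The bound $\sfx\le5\sft$ holds on the sliding arc and along jumps, and sticks preserve it.
\end{proof}

A corner is a right limit of the trace. Thus, if two loads and two corresponding traces agree before a small time $r>0$, they have the same corners with $t<r$.

The error in (i) contains all the dependence on the viscosities and on $\alpha$. The next lemma shows that it does not accumulate.

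\begin{lemma}
\label{l:shadow}
If $v_0,\dots,v_k$ are consecutive corners with $\|v_{k-1}\|\le r_0$, then $\|v_k-\calT^kv_0\|\le C\|v_k\|^2$.
\end{lemma}
\begin{proof}
Let $C$ be the constant in (i). If the claim holds for $j$, then
\[
\|v_{j+1}-\calT^{j+1}v_0\|\le C\|v_j\|^2+20C\|v_j\|^2\le C\|v_{j+1}\|^2,
\]
because $\|v_{j+1}\|\ge10\|v_j\|$. For small $r_0$ this also keeps the iterates in the domain of $\calT$.
\end{proof}

\section{Sensitivity with respect to the load}
\label{s:sensitivity}

Fix $\ell\in\scrL$, and put $D:=\rmD\Xi(0)$ and $\be:=(0,1,0)$. We consider loads $\ell+h\be\in\scrL$, where $h$ is scalar, $h=0$ for $t\le0$, and $|h''|\le1$. They have the same singular point as $\ell$. We denote their fields and return maps by $\Xi_h$ and $\calT_h$.

The function $\zeta$ depends on $t$ only through $\ell(t)$. Hence $\xi=H(\ell(t),x)$ and $\eta=\langle G(\ell(t),x),\ell'(t)\rangle$ with smooth $G$ and $H$, and $\langle G,\be\rangle=4f_1/\partial_y|f|>0$. Let $\beta>0$ be the value of $\langle G,\be\rangle$ at the singular point. Since $|h|\le t^2$ and $|h'|\le|t|$, we obtain
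\begin{equation}
\label{perturbed}
\Xi_h(v)=Dv+\beta h'(t)e_2+O\big(\varrho(\|v\|)\|v\|\big),
\end{equation}
uniformly in $h$. Here $\varrho$ is a concave modulus of continuity with $\varrho(r)\ge r$, and we can take $\varrho(r)=r$ if $\ell$ is smooth.

Fix $\psi\in\rmC^\infty(\R)$ with $\psi=0$ on $(-\infty,2]$, $0\le\psi''\le1$, and $\psi''=1$ on $[3,\infty)$. We shall use the perturbations
\[
h=\lambda\psi_r,\qquad \psi_r(t):=r^2\psi(t/r),
\]
where $\lambda\ge0$ is small. They vanish for $t\le2r$, and their $\rmC^2$ norm is at most $C\lambda$, \emph{uniformly in $r$}. We first show that they destroy sliding solutions.

\begin{lemma}
\label{l:kick}
For every small $\lambda>0$ there is $K(\lambda)>3$ such that the following holds for all sufficiently small $r$. Let $v^0=(r,x)$ with $0\le x\le3r$. Then at least one of the orbits of $-\Xi$ and $-\Xi_{\lambda\psi_r}$ starting at $v^0$ leaves $Q$ before its norm reaches $K(\lambda)r$.
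\end{lemma}
\begin{proof}
In the variable $V=v/r$, by \eqref{perturbed} the two equations converge locally uniformly, as $r\to0$, to the Lipschitz equations
\[
\dot V=-DV\qquad\text{and}\qquad \dot V=-DV-\lambda\beta\psi'(V_1)e_2 .
\]
Leaving the closed set $Q$ in finite time is an open condition, and the initial points $V^0$ form a compact segment. So it suffices to show that, for each $V^0$, one of the two limit orbits leaves $Q$.

The matrix $-D$ has eigenvalues $\mu_1,\mu_2$ close to $1,3$, with left eigenvectors $\pi^1,\pi^2$ close to $(1,1)$, $(1,-1)$. Since $\psi'\ge0$, both equations give $\frac{\mathrm d}{\mathrm d\sigma}\pi^1V\le\mu_1\pi^1V$. An orbit that stays in $Q$ is therefore $O(\mathrm e^{\mu_1\sigma})$.

If $\pi^2V^0\ne0$, then $|\pi^2V|$ grows like $\mathrm e^{\mu_2\sigma}$ along the first orbit, which thus leaves $Q$. If $\pi^2V^0=0$, then along the second orbit
\[
\tfrac{\mathrm d}{\mathrm d\sigma}\pi^2V=\mu_2\,\pi^2V+c\,\psi'(V_1),\qquad c>0 .
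\]
The last term cannot vanish identically, since then $V=\mathrm e^{\mu_1\sigma}V^0$ and $V_1\to\infty$. So $\pi^2V$ becomes positive and then grows at least like $\mathrm e^{\mu_2\sigma}$. Hence the second orbit leaves $Q$.
\end{proof}

We turn to cascades. Let $L_\lambda$ be the map defined by \eqref{def:T} for the linear field $v\mapsto Dv+\lambda\beta te_2$. With $d_\lambda:=D_{21}+\lambda\beta$, it is given by
\[
t^+=-t-\frac{2D_{22}}{d_\lambda}\,x,\qquad x^+=-x-\frac{2D_{11}}{D_{12}}\,t^+ .
\]
Its determinant is $1$, and its larger eigenvalue $\Lambda_\lambda$ satisfies
\begin{equation}
\label{Lambda}
\Lambda_\lambda+\Lambda_\lambda^{-1}=\frac{4D_{11}D_{22}}{D_{12}\,d_\lambda}-2 .
\end{equation}
Thus $\Lambda_\lambda$ is close to $7+4\sqrt3$ and \emph{strictly decreasing} in $\lambda$. The corresponding left eigenvector $\pi_\lambda$, normalized to have second entry $1$, is close to $(\sqrt3-2,1)$. On $\calC$, $\pi_\lambda v$ is therefore comparable to $\|v\|$, and $\log\pi_\lambda v=\log\pi_0v+O(\lambda)$.

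\begin{lemma}
\label{l:growth}
Let $v=(t,x)\in\calC$ with $0<\|v\|\le r_0$. If $|h'(\tau)-\lambda\tau|\le b$ for $t\le\tau\le5\|v\|$, then
\begin{equation}
\label{growth}
\log\pi_\lambda\calT_hv=\log\pi_\lambda v+\log\Lambda_\lambda+O\Big(\frac b{\|v\|}+\varrho(\|v\|)\Big).
\end{equation}
If $v$ is a corner, the same holds with the next corner in place of $\calT_hv$. For $h=\lambda\psi_r$ one can take $b=3\lambda r$.
\end{lemma}
\begin{proof}
By \eqref{expansion}, the equations \eqref{def:T} involve only times in $[t,5\|v\|]$. Inserting \eqref{perturbed} gives $\calT_hv=L_\lambda v+O(b+\varrho(\|v\|)\|v\|)$. Both $\pi_\lambda\calT_hv$ and $\pi_\lambda L_\lambda v=\Lambda_\lambda\pi_\lambda v$ are comparable to $\|v\|$, so we may take logarithms. The statement on corners follows from Proposition \ref{p:structure}(i). Finally, $|\psi'(\tau)-\tau|\le3$ for $\tau\ge0$.
\end{proof}

\begin{lemma}
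\label{l:steer}
Let $0<a\le r_0$ and let $\bar\lambda>0$ be small. For every sufficiently small $w\in\calC\setminus\{0\}$, with $r:=2\|w\|$, there are $\lambda\in[0,\bar\lambda]$ and $n\in\mathbb N$ such that $\|\calT_{\lambda\psi_r}^nw\|=a$.
\end{lemma}
\begin{proof}
Let $n(\lambda)$ be the least $n$ with $\|\calT^n_{\lambda\psi_r}w\|\ge a$. The norms of the iterates grow geometrically, so summing \eqref{growth} gives
\[
n(\lambda)\log\Lambda_\lambda=(1+o(1))\log(1/r)\qquad\text{as }r\to0 .
\]
By \eqref{Lambda}, $n(0)\ne n(\bar\lambda)$ for small $r$. If no iterate had norm exactly $a$ for any $\lambda$, then $n(\cdot)$ would be locally constant on $[0,\bar\lambda]$, a contradiction.
\end{proof}

\section{Nonexistence of causal selections}
\label{s:main}

\paragraph{\bf Generic loads.}
Our first main result shows that no causal criterion can discard the cascades, or choose among them.

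\begin{theorem}
\label{th:generic}
Let $\calW\in\mathscr W$, $z_0\in\mathscr Z$, $\kappa\ge1$, and let $\calS$ be a causal solution concept on $\scrL$. Then, for generic $\ell\in\scrL$, the set $\calS(\ell)$ contains continuum many cascades.
\end{theorem}
\begin{proof}
\Step{1: the generic set.}
Since $\calS$ is Borel, its restriction to some dense $G_\delta$ set $\mathscr G\subset\scrL$ is continuous \cite[Thm.\,8.38]{Kec95}. For each rational $\tau$, choose a countable dense subset of $\{g\in\rmC^2:g=0\text{ on }[-T,\tau]\}$, and let $\mathscr D$ be the union of these sets. (Here time has its original origin.) We remove from $\mathscr G$ the meager set $\bigcup_{g\in\mathscr D}\big((\scrL\setminus\mathscr G)-g\big)$, and fix a load $\ell$ in what remains. Then $\ell+g\in\mathscr G$ for all small $g\in\mathscr D$. Since $\calS(\ell)$ is compact, we obtain:
\begin{equation}
\label{closed}
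\begin{gathered}
\text{if }g_i\in\mathscr D,\ g_i\to0\text{ and }z_i\in\calS(\ell+g_i),\\
\text{then a subsequence of $(z_i)$ converges to an element of }\calS(\ell).
\end{gathered}
\end{equation}
We now place the singular point of $\ell$ at the origin. Every $\lambda\psi_r\be$ is a $\rmC^2$ limit of elements of $\mathscr D$ that vanish for $t\le r$.

\Step{2: $\calS(\ell)$ contains a cascade.}
Take $z\in\calS(\ell)$ and suppose that it is sliding. Choose $\lambda_i\downarrow0$, and then $r_i$ so small that Lemma \ref{l:kick} applies and $K(\lambda_i)r_i\to0$. Let $v^i:=(r_i,x(r_i))$. For large $i$ the orbit of $-\Xi$ from $v^i$ stays in $Q$ up to norm $K(\lambda_i)r_i$, because $z$ follows it. So the orbit of $-\Xi_{\lambda_i\psi_{r_i}}$ leaves $Q$ before reaching this norm. This remains true for the load $\ell+g_i$, if $g_i\in\mathscr D$ vanishes for $t\le r_i$ and is close enough to $\lambda_i\psi_{r_i}\be$. We can arrange that $g_i\to0$.

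By causality, some $z_i\in\calS(\ell+g_i)$ equals $z$ for $t<r_i$. Its curve passes through $v^i$ with $\sfp=0$ and stays in $Q$. By \eqref{slide} it must start a step at norm at most $K(\lambda_i)r_i$. By Proposition \ref{p:structure}, $z_i$ has a corner whose norm tends to $0$, and afterwards it alternates sticks and jumps. Consecutive jump times have ratio at least $2$, by \eqref{expansion}. Hence, for each small $a>0$ and all large $i$, the function $x_i$ is a step function with at most one jump on $(a,2a)$. The limit provided by \eqref{closed} has the same property. It is therefore not sliding, so it is a cascade.

\Step{3: prescribing the phase.}
Let $z\in\calS(\ell)$ be a cascade, and let $0<a\le a_0:=r_0/20$. We apply Lemma \ref{l:steer} with $\bar\lambda=1/i$ to a corner $w_i$ of $z$, chosen so that $r_i:=2\|w_i\|\to0$, and we approximate the resulting perturbation by an element of $\mathscr D$. This yields $g_i\in\mathscr D$ vanishing for $t\le r_i$, and integers $n_i\to\infty$, such that
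\[
g_i\to0,\qquad \|\calT_i^{n_i}w_i\|\to a,
\]
where $\calT_i$ is the return map of $\ell+g_i$. By causality, some $z_i\in\calS(\ell+g_i)$ equals $z$ for $t<r_i$, and so has the corner $w_i$.

For $0\le k\le n_i$, let $v^i_k$ be the $(n_i{-}k)$-th corner of $z_i$ after $w_i$, and put $\hat v^i_k:=\calT_i^{n_i-k}w_i$. By \eqref{closed} and a diagonal argument we may assume that
\[
z_i\to z^a\in\calS(\ell),\qquad v_k^i\to v_k=(t_k,x_k),\qquad \hat v_k^i\to\hat v_k\quad\text{for all }k\ge0 .
\]
The maps $\calT_i$ converge uniformly to $\calT$. Thus \eqref{expansion} and Lemma \ref{l:shadow} give
\[
\calT\hat v_{k+1}=\hat v_k,\qquad \|\hat v_0\|=a,\qquad \|\hat v_k\|\le10^{-k}a,\qquad \|v_k-\hat v_k\|\le C\,100^{-k}a^2 .
\]
Moreover, the first component of $z^a$ equals $x_k$ on $(t_k,t_{k-1})$ for $k\ge1$. So $z^a$ is a cascade with consecutive corners $v_k$.

\Step{4: the cascades are distinct.}
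Since $\calT$ is $20$-Lipschitz, the last display implies
\[
\hat v_j=\lim_{k\to\infty}\calT^kv_{k+j}\qquad\text{for all }j\ge0 .
\]
Suppose that $z^a=z^b$. Then the two sequences of corners coincide, for large indices, up to a shift. After possibly exchanging $a$ and $b$, we get $\hat v^a_0=\hat v^b_j$ for some $j\ge0$. Hence $a=b$ or $a\le b/10$. Thus $a\mapsto z^a$ is injective on $[a_0/2,a_0]$.
\end{proof}

\paragraph{\bf Smooth and random loads.}
Our second main result shows that the obstruction depends neither on limited smoothness nor on the use of Baire category. Let $\Omega:=\{0,1\}^{\mathbb N}$ carry the fair coin measure $\PP$.

\begin{theorem}
\label{th:smooth}
Let $\calW\in\mathscr W$, $z_0\in\mathscr Z$ and $\kappa\ge1$. There is a continuous map $\Omega\ni\omega\mapsto\tilde\ell_\omega\in\rmC^\infty$ with the following property. Let $E\subset\Omega$ be measurable, and let $E\ni\omega\mapsto z_\omega\in\Sol(\tilde\ell_\omega)$ be a measurable map such that, for all $\omega,\omega'\in E$ and all $\tau$,
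\begin{equation}
\label{nonanticipative}
\tilde\ell_\omega=\tilde\ell_{\omega'}\text{ on }[-T,\tau]\quad\Longrightarrow\quad z_\omega=z_{\omega'}\text{ on }(-T,\tau).
\end{equation}
Then $\PP(E)=0$. In particular, there is no causal selection on $\rmC^\infty$, and no solution is adapted to the completed filtration generated by the random load $\tilde\ell$.
\end{theorem}
\begin{proof}
We use Section \ref{s:sensitivity} with $\ell=\ell^\circ$, so that $\varrho(r)=r$.

\Step{1: the loads.}
Let $a,\bar\lambda>0$ be small, to be fixed in Step 4, and put $\lambda_j:=2^{-j}\bar\lambda$ for $j\ge1$. Since $\Lambda_{\lambda_j}\ne\Lambda_0$, we can choose $N_j\ge\max\{K(\lambda_j),10^4\}$ with
\begin{equation}
\label{half}
\log N_j\Big(\frac1{\log\Lambda_0}-\frac1{\log\Lambda_{\lambda_j}}\Big)\equiv\frac12\pmod 1 .
\end{equation}
Then we choose $r_j$ so small that Lemma \ref{l:kick} applies, and that $R_j:=N_jr_j$ satisfies $R_1\le10^{-3}a$ and $R_{j+1}\le10^{-3}r_j$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We define
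\[
h_\omega(t):=\sum_{j\ge1}\omega_j\lambda_j\psi_{r_j}(t)\chi(t/R_j),\qquad \ell_\omega:=\ell^\circ+h_\omega\be .
\]
The $j$-th term is supported in the block $[r_j,2R_j]$, and these blocks are disjoint. On the $j$-th block $|h_\omega^{(k)}(t)|\le C_k\lambda_jt^{2-k}$ for all $k\ge0$. Hence $h_\omega$ is of class $\rmC^2$, and $\ell_\omega\in\scrL$ for small $\bar\lambda$.

Let $\phi$ be a smooth increasing bijection of the time interval with $\phi(t)=\operatorname{sign}(t)\,\mathrm e^{-1/|t|}$ near $0$, and put $\tilde\ell_\omega:=\ell_\omega\circ\phi$. By the chain rule, $|(h_\omega\circ\phi)^{(k)}(t)|\le C_k\phi(t)^2t^{-2k}$ for small $t>0$. So $\tilde\ell_\omega$ belongs to $\rmC^\infty$ and depends continuously on $\omega$.

If $(\sft,\sfu,\sfz)$ is admissible for $\tilde\ell_\omega$, then $(\phi\circ\sft,\sfu,\sfz)$ is admissible for $\ell_\omega$. The induced map $z\mapsto z\circ\phi^{-1}$ is continuous on $L^1$. It is therefore enough to prove the assertion for the loads $\ell_\omega$.

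Let $\iota_j:\Omega\to\Omega$ flip the $j$-th coordinate. By \eqref{nonanticipative},
\begin{equation}
\label{flip}
z_\omega=z_{\iota_j\omega}\quad\text{for }t<r_j,\qquad\text{whenever }\omega\in E\cap\iota_jE .
\end{equation}
On the other hand, every measurable function $\Theta$ on $\Omega$ can be approximated in probability by functions of finitely many coordinates. Since $\iota_j$ preserves $\PP$, this gives
\begin{equation}
\label{insensitive}
\Theta\circ\iota_j\to\Theta\qquad\text{in probability as }j\to\infty .
\end{equation}

\Step{2: sliding has probability zero.}
For small $b>0$, let $E_b$ be the measurable set of $\omega\in E$ for which $x_\omega$ is strictly increasing on $(0,b)$. By Proposition \ref{p:structure}, such a solution starts no step at norm below $b/C$.

Let $j$ be so large that $R_j<b/C$, and suppose that $\omega\in E_b\cap\iota_jE_b$. By \eqref{flip}, the two solutions pass through the same point $(r_j,x)$ with $0\le x\le3r_j$. From there both slide within $Q$ up to norm $R_j\ge K(\lambda_j)r_j$. For $r_j\le t\le R_j$ their loads are $\ell^\circ$ and $\ell^\circ+\lambda_j\psi_{r_j}\be$, in some order. This contradicts Lemma \ref{l:kick}.

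Thus $E_b\cap\iota_jE_b=\emptyset$ for large $j$, and \eqref{insensitive} for the indicator of $E_b$ gives $\PP(E_b)=0$. After removing a null set from $E$, every $z_\omega$ is a cascade.

\Step{3: each active block turns the phase by one half.}
For $v\in\calC\setminus\{0\}$ let
\[
\vartheta(v):=\frac{\log\pi_0v}{\log\Lambda_0}\in\R/\mathbb Z .
\]
Let $\Theta(\omega)$ be the value of $\vartheta$ at the last corner of $z_\omega$ with norm at most $a$. This is a measurable function on $E$. We claim that every corner $w$ of $z_\omega$ with $r_j/20\le\|w\|<r_j$ satisfies
\begin{equation}
\label{phase}
\Theta(\omega)\equiv\vartheta(w)+\frac12\sum_{i\le j}\omega_i+O(a+\bar\lambda)\pmod1,
\end{equation}
with a constant independent of $j$, $\omega$ and the choices in Step 1.

The passage from a corner $v$ to the next one involves only the time window $[\|v\|/5,5\|v\|]$. Such a window meets at most one block, and from $w$ onwards only blocks with $i\le j$ occur. The terms $\varrho(\|v\|)=\|v\|$ in \eqref{growth} sum to $O(a)$. We omit them below and distinguish three cases.

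If the window meets no block with $\omega_i=1$, then \eqref{growth} with $\lambda=b=0$ shows that $\vartheta$ does not change.

If it meets a block with $\omega_i=1$ but is not contained in $[r_i,R_i]$, we use \eqref{growth} with $\lambda=0$ and $b=C\lambda_i\|v\|$. Then $\vartheta$ changes by $O(\lambda_i)$. Each block accounts for a bounded number of such corners.

Finally, let $\omega_i=1$ and consider the $n_i$ consecutive corners whose windows lie in $[r_i,R_i]$. The first has norm comparable to $r_i$, and the last has norm comparable to $R_i$. By \eqref{growth} with $\lambda=\lambda_i$ and $b=3\lambda_ir_i$, these passages increase $\log\pi_{\lambda_i}v$ by $n_i\log\Lambda_{\lambda_i}+O(\lambda_i)$. In particular $n_i=\log N_i/\log\Lambda_{\lambda_i}+O(1)$. Modulo $1$, they therefore change $\vartheta$ by
\[
n_i\Big(\frac{\log\Lambda_{\lambda_i}}{\log\Lambda_0}-1\Big)+O(\lambda_i)\equiv\frac12+O(\lambda_i),
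\]
where we used \eqref{half} and $\Lambda_{\lambda_i}=\Lambda_0+O(\lambda_i)$. Summing over $i$ proves \eqref{phase}.

\Step{4: conclusion.}
We fix $a$ and $\bar\lambda$ so that the error in \eqref{phase} is at most $1/8$. Let $\omega\in E\cap\iota_jE$. By \eqref{expansion}, $z_\omega$ has a corner $w$ with $r_j/20\le\|w\|<r_j$, and by \eqref{flip} it is also a corner of $z_{\iota_j\omega}$. So $\Theta(\omega)$ and $\Theta(\iota_j\omega)$ are at distance at least $1/4$ in $\R/\mathbb Z$. Extend $\Theta$ by $0$ outside $E$. Then \eqref{insensitive} forces $\PP(E\cap\iota_jE)\to0$. The same property for the indicator of $E$ gives $\PP(E\cap\iota_jE)\to\PP(E)$. Hence $\PP(E)=0$.

A causal selection on $\rmC^\infty$ would satisfy \eqref{nonanticipative} with $E=\Omega$. An adapted solution would satisfy it on a set of full measure for all rational $\tau$, and hence for all $\tau$. Both are thus impossible.
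\end{proof}

\paragraph{\bf Approximation schemes.}
We can now answer the question of convergence.

\begin{corollary}
\label{cor:schemes}
Let $\calW\in\mathscr W$, $z_0\in\mathscr Z$, $\kappa\ge1$, and let $(S_k)_k$ be a causal scheme.
\begin{enumerate}
\item For generic $\ell\in\scrL$, the sequence $(S_k\ell)_k$ has continuum many limit points with infinitely many jumps.
\item For almost every $\omega$, the sequence $(S_k\tilde\ell_\omega)_k$ does not converge in $L^1$.
\end{enumerate}
In particular, both conclusions hold for the multi-rate system \eqref{viscous}, for all $\bbV_\sfu$, $\bbV_\sfz$, all $\alpha>0$ and every sequence $\eps_k\downarrow0$.
\end{corollary}
\begin{proof}
Assertion (1) follows from Lemma \ref{l:scheme} and Theorem \ref{th:generic}. For (2), let $E$ be the Borel set on which $(S_k\tilde\ell_\omega)_k$ converges. The limit is measurable, belongs to $\Sol(\tilde\ell_\omega)$ and satisfies \eqref{nonanticipative}. So $\PP(E)=0$ by Theorem \ref{th:smooth}. The last statement follows from Lemma \ref{l:scheme}.
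\end{proof}

\section{Physical interpretation}
\label{s:phys}

Up to positive factors, $\eta$ is the rate at which the load pushes the force out of the elastic domain, and $\xi$ is the stiffness of the equilibrated system in the slip direction. The system slides with speed $\eta/\xi$. Although $\xi=\eta=0$ consists of two conditions, this state is reached from an open set of data, because it is a sink of $\Xi$. By \eqref{def:Xi},
\[
\operatorname{div}\Xi=-4\,\partial_t\Big[\frac{f_2}{f_1}\big(t,x,\zeta(t,x)\big)\Big].
\]
The sink thus exists only because the slip direction turns with the load, which requires a curved yield surface.

For the linear field $D^\circ$ the cascades are explicit. Their corners are
\[
(t_k,x_k)=\Lambda^{\vartheta-k}\,\big(1,\,2+\sqrt3\big),\qquad \Lambda=7+4\sqrt3,\qquad k\in\mathbb Z,
\]
with an arbitrary phase $\vartheta\in\R/\mathbb Z$. There is no first jump at which the phase could be decided. By \eqref{Lambda}, the ratio $\Lambda$ depends on the second derivative of the load, and a small change of this derivative acts on arbitrarily many cycles. The viscosities and the exponent $\alpha$, by contrast, alter each jump only at second order. A finer description of the jump paths therefore cannot determine the phase.

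Let us finally state the scope of the results. The genericity in Theorem \ref{th:generic} refers to the $\rmC^2$ topology, and we make no such claim in finer topologies. The smooth loads of Theorem \ref{th:smooth} come to rest at the singular time. The theorems concern evolutions that jump only where the force reaches the yield surface, so they do not cover energetic solutions, which may cross energy barriers. Within this scope, the subsequence in the convergence theorem of \cite{MRS16} cannot be chosen independently of the load, and a causal theory of Balanced Viscosity solutions has to be multivalued or random.

\begin{thebibliography}{MRS16}

\bibitem[AgR17]{AgR17}
{\scshape V.~Agostiniani {\upshape and} R.~Rossi}.
Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case.
{\em J. Differential Equations}, 263, 7815--7855, 2017.

\bibitem[ARS26]{ARS26}
{\scshape V.~Agostiniani, R.~Rossi, {\upshape and} G.~Savar\'e}.
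Singularly perturbed gradient flows and evolution of critical points in infinite dimensions.
{\em Preprint} arXiv:2603.17458, 2026.

\bibitem[BrS96]{BrS96}
{\scshape M.~Brokate {\upshape and} J.~Sprekels}.
{\em Hysteresis and Phase Transitions}. Springer, New York, 1996.

\bibitem[CoJ11]{CoJ11}
{\scshape A.~Colombo {\upshape and} M.~R.~Jeffrey}.
Nondeterministic chaos, and the two-fold singularity in piecewise smooth flows.
{\em SIAM J. Appl. Dyn. Syst.}, 10, 423--451, 2011.

\bibitem[DrM21]{DrM21}
{\scshape T.~D.~Drivas {\upshape and} A.~A.~Mailybaev}.
``Life after death'' in ordinary differential equations with a non-Lipschitz singularity.
{\em Nonlinearity}, 34, 2021. arXiv:1806.09001.

\bibitem[EfM06]{EfM06}
{\scshape M.~Efendiev {\upshape and} A.~Mielke}.
On the rate-independent limit of systems with dry friction and small viscosity.
{\em J. Convex Anal.}, 13, 151--167, 2006.

\bibitem[JeC09]{JeC09}
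{\scshape M.~R.~Jeffrey {\upshape and} A.~Colombo}.
The two-fold singularity of discontinuous vector fields.
{\em SIAM J. Appl. Dyn. Syst.}, 8, 624--640, 2009.

\bibitem[Kec95]{Kec95}
{\scshape A.~S.~Kechris}.
{\em Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem[KrH15]{KrH15}
{\scshape K.~U.~Kristiansen {\upshape and} S.~J.~Hogan}.
On the use of blowup to study regularizations of singularities of piecewise smooth dynamical systems in $\R^3$.
{\em SIAM J. Appl. Dyn. Syst.}, 14, 382--422, 2015.

\bibitem[MiR23]{MiR23}
{\scshape A.~Mielke {\upshape and} R.~Rossi}.
Balanced-Viscosity solutions to infinite-dimensional multi-rate systems.
{\em Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2112.01794.

\bibitem[MiT04]{MiT04}
{\scshape A.~Mielke {\upshape and} F.~Theil}.
On rate-independent hysteresis models.
{\em NoDEA Nonlinear Differential Equations Appl.}, 11, 151--189, 2004.

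\bibitem[MRS09]{MRS09}
{\scshape A.~Mielke, R.~Rossi, {\upshape and} G.~Savar\'e}.
Modeling solutions with jumps for rate-independent systems on metric spaces.
{\em Discrete Contin. Dyn. Syst.}, 25, 585--615, 2009.

\bibitem[MRS12]{MRS12}
{\scshape A.~Mielke, R.~Rossi, {\upshape and} G.~Savar\'e}.
BV solutions and viscosity approximations of rate-independent systems.
{\em ESAIM Control Optim. Calc. Var.}, 18, 36--80, 2012.

\bibitem[MRS16]{MRS16}
{\scshape A.~Mielke, R.~Rossi, {\upshape and} G.~Savar\'e}.
Balanced-Viscosity solutions for multi-rate systems.
{\em J. Phys.: Conf. Ser.}, 727, 012010, 2016. Statements are numbered as in arXiv:1409.0955.

\bibitem[SiJ16]{SiJ16}
{\scshape D.~J.~W.~Simpson {\upshape and} M.~R.~Jeffrey}.
Fast phase randomization via two-folds.
{\em Proc. R. Soc. A}, 472, 20150782, 2016.

\bibitem[Tei90]{Tei90}
{\scshape M.~A.~Teixeira}.
Stability conditions for discontinuous vector fields.
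{\em J. Differential Equations}, 88, 15--29, 1990.

\bibitem[Tsi75]{Tsi75}
{\scshape B.~S.~Tsirelson}.
An example of a stochastic differential equation having no strong solution.
{\em Theory Probab. Appl.}, 20, 416--418, 1975.

\bibitem[Vis94]{Vis94}
{\scshape A.~Visintin}.
{\em Differential Models of Hysteresis}. Springer, Berlin, 1994.

\bibitem[Yor92]{Yor92}
{\scshape M.~Yor}.
Tsirel'son's equation in discrete time.
{\em Probab. Theory Related Fields}, 91, 135--152, 1992.

\end{thebibliography}

\end{document}
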